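\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HC}{HC}
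\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[Invariant Differential Operators]{Invariant Differential Operators on Classical Symmetric Superspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the algebra of invariant differential operators on the classical
symmetric superspaces to which the known Harish-Chandra isomorphisms do not
apply. These are the six families built from queer and periplectic supergroups,
and the Grassmannians without an Iwasawa decomposition. For a queer
Grassmannian of rank $n$, for instance, we obtain the ring of symmetric
polynomials in even variables $x_1,\ldots,x_n$ and odd variables
$\xi_1,\ldots,\xi_n$ from which $x_1$ disappears when $\xi_1$ is set to zero.
Together with earlier work, this covers all ten classical families.
\end{abstract}

\maketitle

\section{Introduction}

An involution $\theta$ of a Lie superalgebra $\g$ splits it into eigenspaces
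$\g=\fk\oplus\p$, where $\fk=\g^\theta$. The invariant differential operators
on the corresponding symmetric space form the algebra
\[
\cZ(\g,\fk)=\bigl(\cU\g/(\cU\g)\fk\bigr)^{\fk}.
\]
For a reductive Lie algebra, Harish-Chandra identified it with the Weyl group
invariants on a Cartan subspace. His theorem has been extended to
Kac--Moody superalgebras under two assumptions: $\theta$ preserves an even
invariant form, and $\g$ has an Iwasawa decomposition \cite{A,RSSS}.

Here we treat the classical pairs which violate these assumptions. Apart from
the group case, the series $\gl$, $\osp$, $\q$ (queer) and $\pe$ (periplectic)
give ten families of symmetric pairs \cite{S}. The assumptions hold for
$(\gl,\osp)$ and $(\osp,\gl)$, and for a part of the two families of
Grassmannians. They fail for the six \emph{strange} families, in which we take
$m\ge n$:
\[
\begin{array}{ll@{\qquad}ll}
\mathrm{(Q1)}&(\gl(n|n),\ \q(n)),&\mathrm{(P1)}&(\gl(n|n),\ \pe(n)),\\
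\mathrm{(Q2)}&(\q(m+n),\ \q(m)\oplus\q(n)),&\mathrm{(P2)}&(\pe(m+n),\ \pe(m)\oplus\pe(n)),\\
\mathrm{(Q3)}&(\q(m+n),\ \gl(m|n)),&\mathrm{(P3)}&(\pe(m+n),\ \gl(m|n)).
\end{array}
\]
Let $x_i$ be even and $\xi_i$ odd variables, permuted simultaneously by $S_n$,
and put
\begin{align*}
\Gamma_n&=\left\{f\in\C[x_1,\ldots,x_n]^{S_n}:
 f|_{x_1=t,\,x_2=-t}\text{ does not depend on }t\right\},\\
\Omega_n&=\left\{f\in\C[x_1,\ldots,x_n,\xi_1,\ldots,\xi_n]^{S_n}:
 f|_{x_1=t,\,\xi_1=0}\text{ does not depend on }t\right\}.
\end{align*}

\begin{thm}\label{thm:main}
The superalgebra $\cZ(\g,\fk)$ is isomorphic to
\begin{enumerate}
\item $\Omega_n$ for the pairs \textup{(Q1)} and \textup{(Q2)};
\item $\bigwedge(\C^{m-n})\otimes\Omega_n$ for the pair \textup{(Q3)};
\item $\Gamma_n$ for the pair \textup{(P1)};
\item $\C$ for the pairs \textup{(P2)} and \textup{(P3)}.
\end{enumerate}
\end{thm}

The answer for Grassmannians, stated in Theorem~\ref{thm:grass}, has a different
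form. The spectrum of the algebra is the scheme-theoretic intersection of two
explicitly parametrized spectra, and it need not be reduced. We work with the
full classical supergroups. In particular, for orthosymplectic Grassmannians
we take invariants under the disconnected group $OSp\times OSp$. We do not
consider subquotients such as $\mathfrak{psq}(n)$, or the exceptional
superalgebras.

Under the two assumptions above, the Chevalley restriction theorem was proved
by Alldridge, Hilgert and Zirnbauer \cite{AHZ} and by Reif, Sahi and Serganova
\cite{RSS}. The Harish-Chandra isomorphism is due to Alldridge \cite{A} and,
with explicit invariance conditions, to Reif, Sahi, Serganova and Sherman
\cite{RSSS}. Among the strange pairs, (P1) is understood through the work of
Sergeev \cite{Se3} on spherical functions and of Sahi, Salmasian and Serganova
\cite{SSS} on Capelli operators. Part (3) is essentially contained there, and
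we include a short proof. Radial restriction of spherical functions, in a
setting which includes (Q1), is studied in \cite{MS}. For ordinary Lie algebras
with a form that $\theta$ negates, as it does in (Q1) and (P1), Alekseev and
Meinrenken \cite{AM} proved that $\cZ(\g,\fk)\cong S(\p)^\fk$.

The difficulty with the queer pairs is that $\cZ(\g,\fk)$ is generated by odd
elements. It therefore cannot be embedded in the polynomials on a Cartan
subspace, and eigenvalues say nothing about it.

We use instead a semisimple element of $\fk$ and localize differential
operators to its fixed locus. This construction is the Cartan subquotient, or
$B$-algebra, of \cite{BLPW}, and it is a relative of Vogan's homomorphism for a
$\theta$-stable parabolic subalgebra \cite{V}. To find the image we pass to
rank two and apply a rank-lowering evaluation map, which is a form of the
Duflo--Serganova functor \cite{GHSS}. Evaluation maps were used to describe
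character rings in \cite{HR,R}. The same map reduces an arbitrary Grassmannian
to two which have an Iwasawa decomposition.

\section{Strange symmetric pairs and their invariants}

We work over $\C$. Commutators, commutants and tensor products are taken in the
super sense, and invariants may be even or odd. Polynomials are evaluated at
points with coefficients in a Grassmann algebra. The parity shift is denoted by
$\Pi$.

\subsection{Preliminaries}\label{sec:prelim}

Let $C=\C[c]/(c^2-1)$ with $c$ odd. Then $\q(n)=\Mat_n(C)$, and the odd trace
$\otr$ is the coefficient of $c$ in the trace. For each queer pair, $\g$ is an
associative superalgebra and $\theta$ is an algebra automorphism.
\begin{itemize}
\item[(Q1)] $\g=\Mat_n(C)\otimes C$, and $\theta$ negates the second $c$. The
subalgebra $\fk$ is Lagrangian for the supertrace form, so $\p^*\cong\fk$.
\item[(Q2)] $\g=\Mat_{m+n}(C)$, and $\theta$ is conjugation by
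$\mathrm{diag}(1_m,-1_n)$. The odd trace form gives $\p^*\cong\Pi\p$.
\item[(Q3)] $\g=\mathrm{End}(\C^{m|n})\otimes C$, and $\theta$ negates $c$.
Here $\p^*\cong\Pi\gl(m|n)$.
\end{itemize}
Put $\ell=m-n$ in case (Q3) and $\ell=0$ in the other two cases. For
$1\le i\le n$ define idempotents of $\fk$ by $e_i=E_{ii}$ in case (Q1), and by
$e_i=E_{ii}+E_{m+i,m+i}$ otherwise. Set
\[
e_0=1-\sum_{i=1}^n e_i,\qquad h=\sum_{i=1}^n i\,e_i,\qquad
\g^{(i)}=e_i\g e_i=\fk^{(i)}\oplus\p^{(i)}.
\]
The centralizer of $h$ is $\g^h=\bigoplus_{i=0}^n\g^{(i)}$. For $i\ge1$, the
block $(\g^{(i)},\fk^{(i)})$ is the \emph{rank one pair}, that is, the member
of the same family with $m=n=1$. It contains an odd element
$\zeta_i\in\fk^{(i)}$ with $\zeta_i^2=e_i$: take $e_ic$ in cases (Q1) and (Q2),
and $E_{i,m+i}+E_{m+i,i}$ in case (Q3). The block with $i=0$ is
$(\q(\ell),\gl(\ell))$ in case (Q3), and has $\p^{(0)}=0$ otherwise.

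For a superspace with a nondegenerate odd supersymmetric form, $\pe$ consists
of the operators with $X^*=-X$. One has $\str X^*=-\str X$. Hence the
supertrace form vanishes on $\pe$ and identifies its dual with the space of
self-adjoint operators. In case (P1), $\theta X=-X^*$ and again
$\p^*\cong\fk$. In this case we put
$h=\mathrm{diag}(1,\ldots,n,-1,\ldots,-n)\in\fk$, so that $\g^h$ consists of
the diagonal matrices. In cases (P2) and (P3), $\theta$ is conjugation by
$2e-1$, where $e$ is an even idempotent with $e^*=e$ or $e^*=1-e$ respectively.
Then $\p^*$ is the space of self-adjoint $X$ with $eX=X(1-e)$.

\subsection{Differential operators and their symbols}

Let $(\g,\fk)$ be any symmetric pair. Symmetrization $\beta$ induces an
isomorphism $S(\p)\to\cU\g/(\cU\g)\fk$ of $\fk$-modules and of coalgebras.
Dually, $\g$ acts by vector fields $\pi(g)$ on the algebra $\cO(\p)$ of formal
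power series on $\p$. The action is transitive, and $\fk$ acts linearly. If
$\g'=\fk'\oplus\p'$ is a $\theta$-stable subalgebra, its vector fields are
tangent to $\p'$ and restrict to those of the pair $(\g',\fk')$.

Let $\cD(\p)$ be the algebra of differential operators with coefficients in
$\cO(\p)$, filtered by order. Then $\cZ(\g,\fk)$ is the commutant of $\pi(\g)$
in $\cD(\p)$. We also need operators on line bundles.

\begin{defn}
Let $\chi$ be an even character of $\fk$. A \emph{lift with character $\chi$}
is a Lie superalgebra homomorphism $\tau:\g\to\cD(\p)$ such that
$\tau(g)-\pi(g)\in\cO(\p)$ for $g\in\g$, and $\tau(g)-\pi(g)=\chi(g)$ for
$g\in\fk$. We write $\cZ_\chi(\g,\fk)$ for the commutant of $\tau(\g)$.
\end{defn}

One obtains a lift by trivializing the coinduced module
$\mathrm{Hom}_\fk(\cU\g,\C_\chi)$ by means of $\beta$. The first part of the
next standard lemma identifies the commutants for different lifts canonically.

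\begin{lem}\label{lem:lifts}
\begin{enumerate}
\item Two lifts with the same character are conjugate by a unique even
$j\in\cO(\p)$ with $j(0)=1$. This function is $\fk$-invariant.
\item The value of the principal symbol at the origin gives an isomorphism
$\gr\cZ_\chi(\g,\fk)\cong S(\p)^\fk$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference of the two lifts is a cocycle $\g\to\cO(\p)$ which vanishes on
$\fk$. By Shapiro's lemma it equals $g\mapsto\pi(g)f$ for an even
$\fk$-invariant $f$ with $f(0)=0$, and we take $j=e^f$. Uniqueness holds
because $\cO(\p)^\g=\C$.

The symbol of an invariant operator is $\g$-invariant. By transitivity it is
determined by its value at the origin, which lies in $S(\p)^\fk$. Conversely,
let $P\in S^r(\p)^\fk$. Left multiplication by $\beta(P)$ on $\cU\g$ induces an
invariant operator of order $r$ on the coinduced module, with symbol $\pm P$.
\end{proof}

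It follows that $\cZ_\chi$ takes direct sums of pairs to tensor products.

\subsection{Invariant polynomials}

We view $S(\p)$ as the algebra of polynomials on $\p^*$. \emph{Restriction}
means the map $S(\p)\to S(\p^h)$ which kills the nonzero weight spaces of $h$
in $\p$. For the queer pairs and $r\ge1$, define odd invariants by
\[
t_r=\otr X^r\ \ \text{(Q1)},\qquad t_r=\otr(YX)^r\ \ \text{(Q2)},\qquad
t_r=\str X^{2r-1}\ \ \text{(Q3)}.
\]
In case (Q2), $X$ and $Y$ are the off-diagonal blocks of a point of $\Pi\p$,
ordered so that $YX$ is a point of $\q(n)$. The restriction of $t_r$ is
$\sum_{i=0}^n t_r^{(i)}$, where $t_r^{(i)}$ is the same invariant for the
$i$-th block.

\begin{prop}\label{prop:poly}
\begin{enumerate}
\item For the queer pairs, the $t_r$ generate $S(\p)^\fk$, and every product of
$n+1$ elements $t_r$ with $r>\ell$ is zero. For the rank one pairs,
$1,t_1,t_2,\ldots$ is a basis of $S(\p)^\fk$.
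\item For \textup{(P1)}, restriction is an isomorphism
$S(\p)^\fk\to\Gamma_n$.
\item For \textup{(P2)} and \textup{(P3)}, $S(\p)^\fk=\C$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the first fundamental theorems. The invariants in tensor products of
copies of the natural module and its dual are spanned by complete
contractions. For $\q$ one may also insert the odd involution which commutes
with $\q$, and for $\osp$ and $\pe$ one may also use the form. This is proved in
\cite{Se1} for $\gl$ and $\q$, and in \cite{DLZ} for the full orthosymplectic
and periplectic groups. In every case $S^d(\p)$ is, up to parity, a direct
summand of a sum of such tensor products. So $S(\p)^\fk$ is generated by the
connected contractions, which are traces.

For (P2) and (P3) these traces are $\str(eX^{2r})=\frac12\str X^{2r}$. They
vanish because $X^{2r}$ is self-adjoint. For (P1) they are $\str X^r$. These
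restrict to zero for even $r$ and to $2\sum x_i^r$ for odd $r$, and the odd
power sums generate $\Gamma_n$ \cite[Thm.~2.11]{P}. For the queer pairs the
traces are the $t_r$, because $\str$ vanishes on $\q(n)$, and $\str X^{2r}=0$
for odd $X$.

Suppose that $\fk\cdot X+(\p^*)^h=\p^*$ for some even $X\in(\p^*)^h$. Then the
Taylor series of an invariant at $X$ is determined by its restriction, so
restriction is injective on invariants (cf.\ \cite{Se2}). For (Q1) and (P1) we
can take $X=h$, and (2) follows. For (Q3) we take $X=\sum i\zeta_i$, since
$(\ad X)^2=\ad\sum i^2e_i$ is invertible on the off-diagonal blocks.

Now consider rank one. In case (Q1), $t_r=rs^{r-1}t_1$, where $s$ is the even
coordinate. In case (Q2) the same formula applies to $YX$, with $t_1\ne0$ and
$s$ not a zero divisor. In case (Q3) there are only two odd coordinates, so
$t_r$ is linear in them. When they vanish, $X^2$ is a scalar $s\neq0$, and
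differentiation gives $t_r=(2r-1)s^{r-1}t_1$. Thus in all three cases the $t_r$
are nonzero, have distinct degrees, and multiply to zero.

Finally, $t_r^{(0)}=0$ for $r>\ell$ by the Amitsur--Levitzki theorem. A product
of $n+1$ such $t_r$ therefore restricts to zero, and so vanishes in cases (Q1)
and (Q3). Case (Q2) follows from (Q1) by substituting $YX$.
\end{proof}

\section{The Harish-Chandra map and the evaluation map}

In this section $(\g,\fk)$ is an arbitrary symmetric pair, and $\tau$ is a lift
with character $\chi$.

\subsection{The Harish-Chandra map}

Let $h\in\fk_{\bar0}$ be any element such that $\ad h$ is diagonalizable with
real eigenvalues. Choose homogeneous linear coordinates $y_j$ on $\p$ with
$\pi(h)=\sum w_jy_j\partial_j$. Let $\p^*_+$ be the span of the $y_j$ with
$w_j>0$. Consider
\[
\mathcal F=\C[\partial_j:w_j>0]\otimes\C[[y_j:w_j\le0]]\,v,
\]
where $y_jv=0$ for $w_j>0$ and $\partial_jv=0$ for $w_j\le0$. This is a
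$\cD(\p)$-module, since the coordinates of positive weight act locally
nilpotently. The eigenspace of $\pi(h)$ with the largest eigenvalue is
$\cO(\p^h)v$. For an operator $D$ commuting with $\pi(h)$, define
$\gamma_h(D)$ by
\[
D(fv)=(\gamma_h(D)f)\,v,\qquad f\in\cO(\p^h).
\]
The map $\gamma_h$ is multiplicative.

To make it explicit, let $\langle A\rangle$ be the coefficient of $v$ in $Av$.
Write $D=\sum D_{ab}\,y^a\partial^b$, where $D_{ab}\in\cD(\p^h)$ and the
monomials involve only variables of nonzero weight. Since
$\langle y^a\partial^b\rangle=0$ for $a\ne b$, we get the finite sum
\begin{equation}\label{eq:gamma}
\gamma_h(D)=\sum_a\langle y^a\partial^a\rangle D_{aa}\in\cD(\p^h).
\end{equation}

\begin{prop}\label{prop:HC}
Put $\chi'(g)=\chi(g)-\str(g|\p^*_+)$ for $g\in\fk^h$. Then $\gamma_h$ induces
a homomorphism of filtered superalgebras
\[
\HC_h:\cZ_\chi(\g,\fk)\longrightarrow\cZ_{\chi'}(\g^h,\fk^h),
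\]
and $\gr\HC_h$ is restriction.

Suppose that $h'$ is a second such element which commutes with $h$. Suppose also
that every joint weight of $\g$ which is nonzero on $h'$ has the same sign on
$h$. Then $\HC_h$ is $\HC_{h'}$ followed by the map $\HC_h$ of the pair
$(\g^{h'},\fk^{h'})$.
\end{prop}

\begin{proof}
If $D$ has order $r$, then $D_{aa}$ has order at most $r-|a|$. So $\gamma_h$ is
filtered, and it acts on symbols by restriction. In particular,$\gamma_h\tau(g)$ for $g\in\g^h$ is the vector field of $g$ on $\p^h$ plus a
function. For $g\in\fk^h$ the field $\pi(g)$ is linear. The number
$\langle y_j\partial_j\rangle$ equals $-(-1)^{|y_j|}$ if $w_j>0$, and zero
otherwise. Hence $\gamma_h\tau$ is a lift with character $\chi'$. Being
multiplicative, $\gamma_h$ maps the commutant of $\tau(\g)$ into the commutant
of this lift.

The number $\langle y^a\partial^a\rangle$ factors over the variables, and each
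factor depends on the weight only through its sign. So
$\gamma_h=\gamma_h\gamma_{h'}$ on operators which commute with $\pi(h)$ and
$\pi(h')$. This equality respects the identifications of
Lemma~\ref{lem:lifts}, because $\gamma_h$ takes conjugation by an invariant
function to conjugation by its restriction.
\end{proof}

\subsection{The evaluation map}

Let $\zeta\in\fk$ be odd. We call a superspace with an action of $\zeta$
\emph{contractible} if it has an odd operator $\eta$ with
$\zeta\eta+\eta\zeta=1$. On such a space $\ker\zeta\subseteq\mathrm{im}\,\zeta$.
Contractibility passes to duals, to direct summands, and to tensor products
with arbitrary $\zeta$-modules.

Let $\g'=\fk'\oplus\p'$ be a $\theta$-stable subalgebra which commutes with
$\zeta$. Assume that $\p=\p'\oplus\p''$, where $\p''$ is $\zeta$-stable and
contractible.

\begin{defn}
The \emph{evaluation map} $\ev:\cD(\p)\to\cD(\p')$ writes an operator with all
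derivatives on the right, and discards every term containing a coordinate or a
derivative on $\p''$.
\end{defn}

\begin{prop}\label{prop:ev}
\begin{enumerate}
\item The map $\ev$ kills $[\pi(\zeta),\cD(\p)]$, and it is multiplicative on
the commutant of $\pi(\zeta)$. The restriction of $\ev\circ\tau$ to $\g'$ is a
lift with character $\chi|_{\fk'}$. For $\tau=\pi$ it is the action of $\g'$ by
vector fields.
\item Suppose that $h$ commutes with $\zeta$ and $\p'$, and preserves $\p''$.
Then $\ev\gamma_h(D)=\ev D$ whenever $D$ commutes with $\pi(\zeta)$ and
$\pi(h)$.
\end{enumerate}
\end{prop}

\begin{proof}
The field $\pi(\zeta)$ is linear and involves only $\p''$. So its commutator
action preserves each component
$\cD(\p')\otimes S^a(\p''^*)\otimes S^b(\p'')$. The action is zero for $a=b=0$,
and all the other components are contractible. Thus $\ev$ kills commutators
with $\pi(\zeta)$, and every $D$ commuting with $\pi(\zeta)$ has the form
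\begin{equation}\label{eq:exact}
D=\ev D+[\pi(\zeta),D'].
\end{equation}
The product of $[\pi(\zeta),D']$ with an operator commuting with $\pi(\zeta)$
is again such a commutator. This gives multiplicativity. The assertions about
$\g'$ follow, since its vector fields are tangent to $\p'$.

For (2), the map $\ev\circ\gamma_h$ extends to all of $\cD(\p)$ as
$\mathrm{id}\otimes\langle\,\cdot\,\rangle$, where the functional is applied to
$\cD(\p'')$. By \eqref{eq:exact} it is enough to check that
$\langle[\pi(\zeta),A]\rangle=0$ for $A\in\cD(\p'')$. The field $\pi(\zeta)$ is
a combination of terms $y_j\partial_k$ with $w_j=w_k$, and $j\ne k$ because
$\zeta$ is odd. Hence it kills $v$ and preserves the total degree on
$\mathcal F$. So neither $A\pi(\zeta)v$ nor $\pi(\zeta)Av$ has a component
along $v$.
\end{proof}

\section{The algebra of invariant operators for strange pairs}

We first consider the queer pairs, with $h$ as in Section~\ref{sec:prelim}.
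Let us compute the character $\chi'$ of Proposition~\ref{prop:HC} for
$\chi=0$. In cases (Q1) and (Q2) it is zero, since queer superalgebras have no
nonzero even characters. In case (Q3) put $V_i=e_i\C^{m|n}$. Then
$\p^*_+=\Pi\bigoplus_{i>j}V_i\otimes V_j^*$, where $\sdim V_0=\ell$ and
$\sdim V_i=0$ for $i\ge1$. Thus in all cases $\chi'$ is zero on $\fk^{(0)}$ and
equals $\ell\str$ on each of the other blocks. We obtain
\[
\HC_h:\cZ(\g,\fk)\longrightarrow E\otimes R^{\otimes n},
\]
where $E=\cZ(\g^{(0)},\fk^{(0)})$ and $R$ is the algebra $\cZ_{\ell\str}$ of
the rank one pair.

\subsection{The algebras of the blocks}

\begin{lem}\label{lem:blocks}
We have $R=\C\oplus M$, where $M$ is purely odd and $M^2=0$. The algebra $E$ is
an exterior algebra on $\ell$ odd generators with symbols
$t_1^{(0)},\ldots,t_\ell^{(0)}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lifts} and Proposition~\ref{prop:poly}, the even part of $R$
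is $\C$ and its odd part $M$ is infinite-dimensional. Suppose that $a,b\in M$
and $ab=1$. Then every $u\in M$ satisfies $u=a(bu)\in\C a$, a contradiction.
Hence $M^2=0$.

For the second assertion we may assume that
$(\g,\fk)=(\q(\ell),\gl(\ell))$. Then $\gr E$ is the algebra of invariant
alternating forms on $\gl(\ell)$, which is the exterior algebra on
$t_1,\ldots,t_\ell$. It remains to show that $E$ is supercommutative, and the
classical argument applies (cf.\ \cite[Prop.~9.1.10]{D}). The adjoint action of
$\fk$ on $\cU=\cU\g$ is semisimple, and
$\cU\fk\subseteq\fk\,\cU+[\fk,\cU]$. Projecting to the invariants, and arguing
symmetrically, we get $(\cU\fk)^\fk=(\fk\,\cU)^\fk$. So the anti-automorphism
of $\cU$ which extends $-\theta$ descends to $E=\cU^\fk/(\cU\fk)^\fk$. It fixes
$\beta(S(\p))$, and therefore acts on $E$ as the identity.
\end{proof}

\subsection{Symmetry of the image}

The map $\HC_h$ depends on the order of the blocks, so the following statement
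does not follow from $\fk$-invariance alone.

\begin{prop}\label{prop:sym}
The image of $\HC_h$ is contained in $E\otimes(R^{\otimes n})^{S_n}$.
\end{prop}

\begin{proof}
Fix $1\le i<n$ and apply Proposition~\ref{prop:HC} with $h'=h-e_{i+1}$. In
$\g^{h'}$ the blocks $i$ and $i+1$ merge into the pair with $m=n=2$, which
carries the character $\ell\str$. To prove invariance under $(i\ i+1)$, it thus
suffices to show that $\HC_h$ maps the algebra $\cZ_{\ell\str}$ of this rank
two pair into $(R\otimes R)^{S_2}$.

Let $(\g,\fk)$ now be the rank two pair, with a lift $\tau$ of that character.
The element $\zeta_2$ commutes with $\g^{(1)}$. The complement
\[
\p''=\p^{(2)}\oplus e_1\p e_2\oplus e_2\p e_1
\]
of $\p^{(1)}$ is contractible. Indeed, on the first summand we take for $\eta$
the left multiplication by $\zeta_2/2$. On the other two
$(\ad\zeta_2)^2=\pm1$, and we take $\eta=\frac12(\ad\zeta_2)^{-1}$. We obtain
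an evaluation map $\ev_1$ to $\cD(\p^{(1)})$. In the same way $\zeta_1$ gives
$\ev_2$. Let $\tau_i$ be the lift $\ev_i\circ\tau$ of $\g^{(i)}$.

The lifts $\gamma_h\tau$ and $\tau_1\oplus\tau_2$ of $\g^h$ have the same
character. By Lemma~\ref{lem:lifts},
\[
\gamma_h\tau=j(\tau_1\oplus\tau_2)j^{-1}
\]
for a $\fk^h$-invariant function $j$ with $j(0)=1$. Restrict this equality to
$\g^{(i)}$ and apply $\ev_i$. By Proposition~\ref{prop:ev}, the function
$\ev_i(j)$ commutes with $\tau_i(\g^{(i)})$, so $\ev_i(j)=1$.

Let $z$ be an odd invariant operator. By Lemma~\ref{lem:blocks},
\[
\HC_h(z)=j^{-1}\gamma_h(z)j=a\otimes1+1\otimes b,\qquad a,b\in M.
\]
We have $\ev_1(1\otimes b)=0$, since it is an odd constant. So
Proposition~\ref{prop:ev} gives $a=\ev_1(z)$, and similarly $b=\ev_2(z)$. The
permutation matrix which exchanges the two blocks lies in the connected group
with Lie algebra $\fk_{\bar0}$. It therefore fixes $z$, and $\tau$ is
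equivariant under it. Hence it takes $\tau_1$ to $\tau_2$ and $\ev_1(z)$ to
$\ev_2(z)$, which means that $a=b$. By Lemma~\ref{lem:lifts} and
Proposition~\ref{prop:poly} the odd elements generate the algebra, and we are
done.
\end{proof}

\subsection{The algebra of invariant operators}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The queer pairs.} Every subspace of $M$ is an ideal of $R$. Let
$\bar R=\C\oplus\bar M$ be the quotient of $R$ by the odd operators of order at
most $2\ell-1$. Thus $\bar R=R$ when $\ell=0$, and $\gr\bar M$ has the basis
$t_r$, $r>\ell$. By Proposition~\ref{prop:sym}, $\HC_h$ induces a filtered
homomorphism
\begin{equation}\label{eq:iso}
\cZ(\g,\fk)\longrightarrow E\otimes(\bar R^{\otimes n})^{S_n}.
\end{equation}
By Proposition~\ref{prop:poly}, $S(\p)^\fk$ is spanned by the products
\[
\prod_{r\in I}t_r\prod_{r\in J}t_r,\qquad I\subseteq\{1,\ldots,\ell\},\quad
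J\subset\{\ell+1,\ell+2,\ldots\},\quad |J|\le n.
\]
The associated graded map of \eqref{eq:iso} sends such a product to
\[
\prod_{r\in I}t_r^{(0)}\prod_{r\in J}\bigl(t_r^{(1)}+\cdots+t_r^{(n)}\bigr).
\]
Since $\bar M^2=0$, the product over $J$ is a nonzero multiple of the
symmetrization of $\bigotimes_{r\in J}t_r\otimes1^{\otimes(n-|J|)}$. These
elements form a basis of the associated graded algebra of the target. So
\eqref{eq:iso} is an isomorphism.

A choice of basis of $\bar M$ identifies $\bar R$ with $\C\oplus\xi\C[x]$. This
is the algebra of those $f\in\C[x,\xi]$ for which $f|_{\xi=0}$ is constant.
Therefore $(\bar R^{\otimes n})^{S_n}\cong\Omega_n$, which proves (1) and (2).

\emph{The pair \textup{(P1)}.} Put $\tau=\gamma_h\pi$. The target of $\HC_h$ is
the polynomial algebra on $x_i=\frac12\tau(E_{ii}+E_{n+i,n+i})$. By
Proposition~\ref{prop:poly}, $\gr\HC_h$ is injective with image $\Gamma_n$. So
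it is enough to show that the image of $\HC_h$ contains the odd power sums.

The positive eigenspaces of $\ad h$ define a $\theta$-stable Borel subalgebra,
and they kill $\cO(\p^h)v$. Its Weyl vector $\rho$ is $\theta$-invariant, and
hence vanishes on $\p^h$. Let $s_+$ and $s_-$ be the supertraces of $\fk^h$ on
the positive and negative parts of $\fk$. Since $\p^*\cong\fk$, on $\fk^h$ we
have
\[
\chi'=-s_+,\qquad 2\rho=s_+-s_-,\qquad \chi'+\rho=-\tfrac12(s_++s_-).
\]
The last functional is $S_n$-invariant. It therefore takes the same value
$2\kappa$ on all the elements $E_{ii}-E_{n+i,n+i}$.

For each $r$, the center of $\cU\gl(n|n)$ contains an element whose
$\rho$-shifted Harish-Chandra image is $\sum E_{ii}^r-\sum(-E_{n+i,n+i})^r$
\cite[Sec.~2.2]{CW}. This element acts on $\cO(\p^h)v$ as
\[
\sum_{i=1}^n\bigl((\kappa+x_i)^r-(\kappa-x_i)^r\bigr).
\]
These polynomials span the same space as the odd power sums, and (3) follows.

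Part (4) follows from Lemma~\ref{lem:lifts} and Proposition~\ref{prop:poly}.
\end{proof}

\begin{cor}
For every strange pair, $\cZ(\g,\fk)$ is supercommutative and isomorphic to
$S(\p)^\fk$. For a queer pair it is the exterior algebra on $z_1,z_2,\ldots$,
modulo all products of $n+1$ generators $z_r$ with $r>\ell$.
\end{cor}

\begin{cor}
For a queer pair with $n\ge1$, the center of $\cU\g$ does not surject onto
$\cZ(\g,\fk)$. Every simple $\g$-module with a nonzero $\fk$-invariant vector
has the central character of the trivial module.
\end{cor}

\begin{proof}
The center is purely even, which gives the first claim. It acts on
$\fk$-invariant vectors through $\cZ(\g,\fk)$, and the augmentation ideal of
this algebra is nilpotent.
\end{proof}

\section{The algebra of invariant operators for Grassmannians}

Let $G(V)$ stand for either $GL(V)$ or $OSp(V)$, with Lie superalgebra $\g(V)$.
Let
\[
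\g=\g(U\oplus W),\qquad K=G(U)\times G(W),
\]
where the sum is orthogonal in the second case. We write $\cZ(U,W)$ for the
$K$-invariants in $\cU\g/(\cU\g)\fk$. In the general linear case this is
$\cZ(\g,\fk)$. The pair has no Iwasawa decomposition when one summand has the
larger even part and the other has the larger odd part.

For $k\ge1$ let $C_k\in\cU\g(V)$ be the central element whose $\rho$-shifted
Harish-Chandra image is
\[
p_k\Bigl(\sum\lambda_i\varepsilon_i+\sum\mu_j\delta_j\Bigr)
=\sum\lambda_i^{2k}-\sum\mu_j^{2k};
\]
see \cite[Sec.~2.2]{CW}. It is $G(V)$-invariant, and its symbol is a nonzero
multiple of $\str X^{2k}$, with a factor independent of $V$. Its eigenvalue
$p_k(\rho)$ on the trivial module depends only on $t=\sdim V$, and we denote it
by $c_k(t)$.

Let $\Lambda=\C[P_1,P_2,\ldots]$, with $\deg P_k=2k$. Define a homomorphism
$\varphi_{U,t}:\Lambda\to\C[a_1,\ldots,a_r,b_1,\ldots,b_s]$ as follows. In the
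general linear case, with $\dim U=r|s$, put
\[
\varphi_{U,t}(P_k)=2\sum_i a_i^{2k}-2\sum_j b_j^{2k}+c_k(t).
\]
In the orthosymplectic case, with $\dim U=r|2s$, put
\[
\varphi_{U,t}(P_k)=\sum_i a_i^{2k}
-\sum_j\Bigl((b_j+\tfrac12)^{2k}+(b_j-\tfrac12)^{2k}\Bigr)+c_k(t).
\]

\begin{thm}\label{thm:grass}
Let $U$ and $W$ be arbitrary, and put $t=\sdim W-\sdim U$. The map
$P_k\mapsto C_k$ induces an isomorphism
\[
\Lambda\big/\bigl(\ker\varphi_{U,t}+\ker\varphi_{W,-t}\bigr)\cong\cZ(U,W).
\]
\end{thm}

The two smallest cases show that the intersection may or may not be reduced.

\begin{example}
For $GL(1|1)$ with $U=\C^{1|0}$ and $W=\C^{0|1}$, the algebra is the quotient
of $\C[a^2,b^2]$ by the relations $a^{2k}+b^{2k}=2\cdot4^{-k}$. This is
$\C[\epsilon]/(\epsilon^2)$, with $\epsilon=a^2-\frac14$. For $OSp(1|2)$ with
$U=\C^{1|0}$ and $W=\C^{0|2}$, the relations are
\[
a^{2k}+(b+\tfrac12)^{2k}+(b-\tfrac12)^{2k}=(\tfrac32)^{2k}+2(\tfrac12)^{2k}.
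\]
They reduce to $a^2=\frac94-2b^2$ and $b^4=b^2$, so the algebra is
$\C\times\C$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:grass}]
Let $\psi_{U,W}:\Lambda\to\cZ(U,W)$ send $P_k$ to $\pi(C_k)$. Put
$N=\C^{1|1}$ in the general linear case and $N=\C^{2|2}$ in the orthosymplectic
case. Let $W^+$ be the sum of $W$ and enough copies of $N$ that both of its
dimensions exceed those of $U$. Define $U^+$ in the same way.

\emph{Step 1: $\ker\psi_{U,W^+}=\ker\varphi_{U,t}$.} The pair attached to
$(U,W^+)$ has an Iwasawa decomposition
$\fk\oplus\mathfrak a\oplus\mathfrak n$. Hence the usual Harish-Chandra map to
$S(\mathfrak a)$ is injective \cite[Thm.~1.1]{RSSS}. Write $W^+\cong U\oplus L$,
so that $\sdim L=t$. The centralizer $\mathfrak m$ of $\mathfrak a$ in $\fk$ is
$\gl(1)^{r+s}\oplus\gl(L)$ or $\mathfrak{sl}(2)^s\oplus\osp(L)$ respectively.
After a translation of $\mathfrak a^*$, the image of $C_k$ is
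$\nu\mapsto p_k(\nu+\rho_{\mathfrak m})$.

In the general linear case, $\nu+\rho_{\mathfrak m}$ has the
$\varepsilon$-coordinates $\pm a_i$ and the $\delta$-coordinates $\pm b_j$. In
the orthosymplectic case they are $a_i$ and $b_j\pm\frac12$. In both cases the
remaining coordinates form the Weyl vector of $\g(L)$. So the image of $C_k$ is
$\varphi_{U,t}(P_k)$. By symmetry, $\ker\psi_{U^+,W}=\ker\varphi_{W,-t}$.

\emph{Step 2: both kernels lie in $\ker\psi_{U,W}$.} An odd root vector
$\zeta\in\g(N)$ makes $N$ contractible. For $V=U\oplus W$, the natural
complement of $\g(V)$ in $\g(V\oplus N)$ is then contractible as well. By
symmetrization, so is a complement of $\cU\g(V)$ in $\cU\g(V\oplus N)$. Hence
$C_k=C'_k+[\zeta,u]$ with $C'_k\in\cU\g(V)$. The assignment $C_k\mapsto C'_k$
is the map of centers induced by the Duflo--Serganova functor. On shifted
Harish-Chandra images it is restriction to the smaller Cartan subalgebra
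\cite[Sec.~6]{GHSS}. Thus $C'_k$ is the element $C_k$ of $\g(V)$.
Proposition~\ref{prop:ev} now gives
$\psi_{U,W}=\ev\circ\psi_{U,W\oplus N}$. We iterate this, and do the same for
$U$.

\emph{Step 3: there are no further relations.} Fix a degree $2k$. In the
general linear case let $B=\C S_k$ and $H=S_k\times S_k$. In the
orthosymplectic case let $B$ be the span of the perfect matchings of $2k$
points, and let $H=S_{2k}$. By the first fundamental theorem, $B$ maps
$H$-equivariantly onto the space $B_U$ of $G(U)$-invariants in
$U^{\otimes k}\otimes U^{*\otimes k}$ or in $U^{\otimes2k}$ respectively. Let
$J_U\subseteq B$ be the kernel.

The module $\p$ is $(U\otimes W^*)\oplus(U^*\otimes W)$ or $U\otimes W$. So
$S^{2k}(\p)^K=(B_U\otimes B_W)^H$, and there are no invariants of odd degree.
The $H$-orbits of pairs of basis elements of $B$ correspond to the partitions
of $k$, and each orbit gives the corresponding product of traces. This
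identifies the degree $2k$ part of $\Lambda$ with $(B\otimes B)^H$,
independently of $U$ and $W$, and $\gr\psi_{U,W}$ becomes the projection
\[
(B\otimes B)^H\longrightarrow(B_U\otimes B_W)^H.
\]
The projection is onto. Hence $\psi_{U,W}$ is onto, and
$\gr\ker\psi_{U,W}=\ker\gr\psi_{U,W}$. In degree $2k$ this kernel is
\[
(J_U\otimes B)^H+(B\otimes J_W)^H.
\]
The same description applies to the two enlarged pairs. It shows that the first
summand lies in $\gr\ker\psi_{U,W^+}$ and the second in
$\gr\ker\psi_{U^+,W}$. So the inclusion
$\ker\psi_{U,W^+}+\ker\psi_{U^+,W}\subseteq\ker\psi_{U,W}$ of Step~2 is an
equality on associated graded spaces, and hence an equality.
\end{proof}

\end{document}
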